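\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,array}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\SIGN}{\mathrm{SIGN}^{+}}
\newcommand{\Rpub}{R^{\rm pub}_{1/3}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Communication Complexity of Linear Programming\\ and the Sign of the Determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Each of $s$ servers holds any number of linear inequalities in $d$ variables
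with $L$-bit integer coefficients, and communicates with a coordinator.
For $L\ge4\log d$, we give a randomized protocol that decides feasibility and
computes the exact optimal value with $O(sd^{5/2}L)+(dL)^{O(1)}$ bits.
The previous worst-case bound was $\widetilde O(sd^3L)$.
We also prove that feasibility requires $\Omega(sd^2L)$ bits, improving the
previous lower bound by a factor of $d$. This is tight when each server has
$O(d)$ inequalities. For unrestricted inputs and many servers, the gap between
the upper and lower bounds falls from $d^2$ to $\sqrt d$.

The same lower-bound tool separates order from equality for a single matrix.
If Alice and Bob hold $n\times n$ matrices $A,B$ of $k$-bit integers, then
finding the sign of $\det(A+B)$ has randomized and quantum complexity
$\Theta(n^2k)$ for every $k\ge1$. Testing whether this determinant is zero
is known to need only logarithmic dependence on $k$.
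\end{abstract}

\tableofcontents

\section{Introduction}

When the data of a problem are spread over several machines, communication
complexity~\cite{yao} counts the bits that must pass between them and treats
local computation as free. For exact linear algebra, reduction modulo a prime
can save a great deal. Wang~\cite{wang} shows that two players with
$n\times n$ matrices $A,B$ of $k$-bit integers can test the singularity of
$A+B$ with $O(n^2\log(k+\log n))$ bits. Residues do not record order, however.
This paper studies problems whose answer depends on the order of the
rationals. The main one is linear programming.

We use the coordinator model. There are $s$ servers with inputs and one
coordinator with none. Each server has a two-way channel to the coordinator,
and all parties see the same random coins. The cost is the worst-case total
number of bits on all channels. In $\LP_{s,d,L}$, each server holds a set of
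inequalities
\[
 \ip ax\le b,\qquad a\in\Z^d,\quad b\in\Z,\quad \|a\|_\infty,|b|\le2^L,
\]
and the coordinator must decide whether all the inequalities have a common
solution $x\in\R^d$. In $\OPT_{s,d,L}$ there is also a public objective
$c\in\Z^d$ with $\|c\|_\infty\le2^L$. The coordinator must report that the
program is infeasible or unbounded, or give the exact minimum of $\ip cx$.
A server may hold exponentially many inequalities.

We also study the ordered version of integer matrix singularity. In
$\SIGN_{n,k}$, Alice and Bob hold $n\times n$ matrices $A,B$ with entries in
$\{0,\ldots,2^k-1\}$ and decide whether $\det(A+B)>0$.

\subsection{Previous results}

Vempala, Wang, and Woodruff~\cite{vww} began the systematic study of the bit
complexity of distributed linear programming. They give an upper bound
$\widetilde O(sd^3L)$ and a lower bound $\widetilde\Omega(d^2L+sd)$ for
producing a solution. When the coefficients are randomly perturbed, they
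improve the upper bound to $\widetilde O(sd^2L)+\mathrm{poly}(dL)$.
One of their protocols adapts Clarkson's sampling algorithm~\cite{clarkson},
which is also the basis of the distributed algorithms of Assadi, Karpov, and
Zhang~\cite{akz}. It sends about $d$ candidate points to every server, and
each point can take $d^2L$ bits to write down.

Ghadiri, Lee, Padmanabhan, Swartworth, Woodruff, and Ye~\cite{glpswy} prove a
lower bound of order $sdL$, up to logarithmic factors, for feasibility.
Their proof uses Fourier analysis of a high-precision inner-product game.
They also give an interior-point protocol that is cheaper on well-conditioned
programs. Its cost depends on accuracy and condition parameters whose
logarithms can be of order $dL$ when an exact answer is required.

For two players with inequalities from a public list of size $N$, Braverman,
Kol, Moran, and Saxena~\cite{bkms} give a protocol of cost
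$\widetilde O(d^2\log N)$. With $\log N=\Theta(dL)$ this is again
$\widetilde O(d^3L)$. In fixed dimension, Hatami, Hosseini, and
Lovett~\cite{hhl} show that a halfspace test can require communication linear
in the bit length.

For determinants, Chu and Schnitger~\cite{cs} prove that deterministic
singularity testing costs $\Theta(n^2k)$. Their bound does not extend to
randomized protocols, as the upper bound of~\cite{wang} shows.
Table~\ref{tab:prior} lists the closest comparisons.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}lll@{}}
\toprule
Work & Setting & Randomized bound\\
\midrule
Vempala et al.~\cite{vww} & Linear programs, worst case & $\widetilde O(sd^3L)$\\
Vempala et al.~\cite{vww} & Randomly perturbed programs & $\widetilde O(sd^2L)+\mathrm{poly}(dL)$\\
Ghadiri et al.~\cite{glpswy} & Feasibility & $\widetilde\Omega(sdL)$\\
Braverman et al.~\cite{bkms} & Feasibility, two players & $\widetilde O(d^3L)$\\
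Wang~\cite{wang} & Singularity of $A+B$ & $O(n^2\min\{k,\log(k+\log n)\})$\\
\bottomrule
\end{tabular}
\caption{Earlier bounds. Tildes hide logarithmic factors.}
\label{tab:prior}
\end{table}

\subsection{Our results}

We write $\Rpub$ for public-coin randomized complexity and $Q^*_{1/3}$ for
two-party quantum complexity with prior entanglement. Both allow error $1/3$
on every input. Logarithms have base two.

\begin{theorem}[Upper bound for linear programming]\label{thm:upper}
For all $s\ge1$, $d\ge2$, and $L\ge\log d$,
\[
 \Rpub(\OPT_{s,d,L})\le O(sd^{5/2}L)+(dL)^{O(1)}.
\]
The same bound holds for $\LP_{s,d,L}$.
\end{theorem}

\begin{theorem}[Lower bound for linear programming]\label{thm:lower}
For all $s\ge2$, sufficiently large $d$, and $L\ge4\log d$,
\[
 \Rpub(\LP_{s,d,L})\ge\Omega(sd^2L).
\]
This holds even when each server has at most $2d$ inequalities.
\end{theorem}

Theorem~\ref{thm:upper} assumes nothing about conditioning or the number of
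inequalities. Once $s$ exceeds a fixed polynomial in $dL$, it shows that the
cost per server is not cubic in $d$. Theorem~\ref{thm:lower} shows that, with
$O(d)$ inequalities per server, no protocol improves on sending the whole input
by more than a constant factor.

\begin{theorem}[Sign of the determinant]\label{thm:sign}
For every $k\ge1$ and sufficiently large $n$,
\[
 Q^*_{1/3}(\SIGN_{n,k})=\Theta(n^2k),\qquad
 \Rpub(\SIGN_{n,k})=\Theta(n^2k),
\]
even under the promise that $A+B$ is nonsingular. Likewise, for every $L\ge1$
and sufficiently large $d$, two-party feasibility with $O(d)$ inequalities has
randomized and quantum complexity $\Theta(d^2L)$.
\end{theorem}

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}lcccc@{}}
\toprule
Feasibility problem & Previous LB & Our LB & Our UB & Previous UB\\
\midrule
Unrestricted, $s\ge(dL)^{C}$ & $\widetilde\Omega(sdL)$ & $\Omega(sd^2L)$
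 & $O(sd^{5/2}L)$ & $\widetilde O(sd^3L)$\\[3pt]
$O(d)$ inequalities per server & -- & $\Omega(sd^2L)$ & -- & $O(sd^2L)$ [trivial]\\
\bottomrule
\end{tabular}
\caption{Randomized bounds for $L\ge4\log d$. Here $C$ is an absolute constant.}
\end{table}

These results do not determine the complexity of unrestricted linear
programming. A factor $\sqrt d$ remains when there are many servers, and we
do not improve the upper bound when there are few. Our protocol returns the
optimal value, not an optimal point.

\subsection{The role of order}

By Theorem~\ref{thm:sign} and~\cite{wang}, the two most basic questions about
$\det(A+B)$ depend on the bit length in exponentially different ways. At
$k=2^n$, deciding whether it vanishes takes $O(n^3)$ bits. Deciding which side
of zero it lies on takes $\Theta(n^22^n)$ qubits.

Both of our lower bounds use the fact that $d$ auxiliary variables can
generate $d$ successive powers of $2^L$. A system with $L$-bit coefficients
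can therefore describe a vector with $dL$ bits of precision in every
coordinate. A modular fingerprint tests an equation involving this vector
cheaply. An inequality can depend on all of its digits.

\subsection{Proof ideas}

\paragraph{The upper bound: reuse a description of the region.}
As in Clarkson's algorithm, the coordinator keeps a small set of active
servers. It broadcasts a point that is good for all of them and activates the
few servers that object. Helly's theorem limits the number of useful
broadcasts to $d+1$.

We do not write each point down. The coordinator first broadcasts $2d$
inequalities that enclose the relevant region with little loss in volume,
at a cost of $O(d^2L)$ bits per server. It then names a point by its position
in a public sequence of random points of the enclosing polytope. This is the
rejection-sampling idea of~\cite{hjmr}. The position has $O(d^{3/2}L)$ bits
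until the region has lost that many bits of volume, and only then is a new
enclosure needed. The logarithm of the volume has range $O(d^2L)$. Thus
$O(\sqrt d)$ enclosures suffice, each serving up to $\sqrt d$ points.

The relevant region depends on the unknown optimal value. The coordinator
tracks the scale of the remaining error by a walk on $O(\sqrt d)$ scales.
A counting argument shows that wrong guesses cost only a constant factor.

\paragraph{The lower bound: one inequality for each digit.}
One server defines a point with $\Theta(d)$ digits in base $2^L$ in each
coordinate. Every other server has one inequality for each digit position.
Its right-hand side cancels the higher digits exactly, so the inequality
tests an inner product involving a single digit vector. These right-hand
sides reveal information about the point, but only a small fraction of the
total if the number of positions is a small multiple of $d$. A direct-sum
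argument in the style of~\cite{bjks} then charges $\Omega(dL)$ bits to each
position. We pass from one server to all of them by the symmetrization idea
of~\cite{pvz}.

\paragraph{The analytic step: remove low and high frequencies.}
We compare a threshold slightly above an inner product with one slightly
below it. Up to small total variation, the difference of the two laws has its
Fourier transform in a band where the large sieve gives an exponentially
small operator norm. Wang~\cite{wang} uses a smooth cutoff in this way for
bitwise-XOR singularity, and the use of an inner-product game for feasibility
comes from~\cite{glpswy}. Applied to two vectors with $\Theta(nk)$-bit
coordinates, the same estimate proves Theorem~\ref{thm:sign}.

\subsection{Open questions}

Is the cost per server $d^2L$, $d^{5/2}L$, or something in between? Our hard
inputs have $O(d)$ inequalities per server, so a stronger lower bound needs a
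different construction. For two players the gap is still between $d^2L$ and
$\widetilde O(d^3L)$. Our protocol gives nothing new there, because it treats
communication with the active servers as a lower-order term. We also do not
know whether Theorem~\ref{thm:upper} has a deterministic analogue, or whether
an optimal point can be found at the same cost.

\paragraph{Organization.}
Section~\ref{sec:prelim} states the quoted tools and proves the Fourier
estimate. Sections~\ref{sec:upper}, \ref{sec:lower}, and~\ref{sec:sign} prove
Theorems~\ref{thm:upper}, \ref{thm:lower}, and~\ref{thm:sign}, respectively.

\section{Preliminaries}\label{sec:prelim}

Put $D_p=\{0,\ldots,p-1\}$ and $e(t)=\exp(2\pi it)$. The norm of a matrix is
its Euclidean operator norm. Entropy and mutual information are denoted by
$H$ and $I$.

\subsection{Quoted results}

\paragraph{Quantitative Helly theorem (Nasz\'odi~\cite{naszodi}).}
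Suppose finitely many closed halfspaces of $\R^d$ intersect in a polytope $K$
of positive volume. Then at most $2d$ of them have an intersection of volume
at most $(Cd)^{2d}\vol K$, where $C$ is an absolute constant.

\paragraph{Optimization from separation (Gr\"otschel, Lov\'asz, and
Schrijver~\cite[Sections~6.4--6.5]{gls}).}
Let a nonempty polytope in $\R^d$ be defined by rational inequalities of
encoding length at most $\varphi$. Suppose an oracle returns a violated
defining inequality whenever a rational query point lies outside it. For any
rational objective, one can find an optimal vertex and at most $d$ defining
inequalities that imply the optimal bound. The number and length of the
queries are polynomial in $d$, $\varphi$, and the length of the objective.

\paragraph{Large sieve (Montgomery and Vaughan~\cite{mv}).}
If the real numbers $x_j$ are $\delta$-separated modulo one, then
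\begin{equation}\label{eq:sieve}
 \sum_j\Bigl|\sum_{v\in D_p}c_ve(vx_j)\Bigr|^2\le(p+1/\delta)\sum_{v\in D_p}|c_v|^2.
\end{equation}

\paragraph{Quantum factorization (Linial and Shraibman~\cite[Lemma~12]{ls}).}
The acceptance probability of a $t$-qubit protocol with prior entanglement can
be written as $\alpha(u,v)=\ip{y_u}{z_v}$ with $\|y_u\|,\|z_v\|\le2^{t/2}$.
By Cauchy--Schwarz, every real $N\times N$ matrix $W$ then satisfies
\begin{equation}\label{eq:pairing}
 \bigl|\E_{u,v}\,\alpha(u,v)W_{uv}\bigr|\le2^t\|W\|/N,
\end{equation}
where $u,v$ are independent and uniform.

\subsection{A band-limited threshold test}

\begin{lemma}[Band-limited test]\label{lem:band}
There are absolute integers $C_1,p_0$ with the following property. Let
$p\ge p_0$ and $M=C_1p$. Let $\nu_+$ and $\nu_-$ be the uniform laws on
$\{1,\ldots,M\}$ and $\{-M,\ldots,-1\}$. There is a summable function
$\psi:\Z\to\R$ such that
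\[
 \|\nu_+-\nu_--\psi\|_1\le\frac1{100}
\]
and, for every $m\ge1$ and $b\in\Z$,
\begin{equation}\label{eq:band}
 \bigl\|\bigl(\psi(b-\ip uv)\bigr)_{u,v\in D_p^m}\bigr\|\le p^{4m/5}.
\end{equation}
\end{lemma}

\begin{proof}
Fix a real even Schwartz function $K$ whose Fourier transform $\widehat K$ is
one on $[-1/2,1/2]$ and zero outside $[-1,1]$. For real $N\ge2$ and $t\in\Z$,
put $K_N(t)=K(t/N)/N$. Poisson summation gives
\[
 \sum_tK_N(t)e(-\theta t)=\widehat K(N\theta)\qquad(|\theta|\le1/2).
\]
In particular, $\sum_tK_N(t)=1$. For an absolute constant $C_0$,
\[
 \sum_t|t|\,|K_N(t)|\le C_0N,\qquad \sum_t|K_N(t+1)-K_N(t)|\le C_0/N.
\]
Take $N=p^{3/2}$ and
\[
 \psi=(\nu_+-\nu_-)*(K_{2p}-K_N).
\]
Translating either law by $t$ changes it by at most $2|t|/M$ in $\ell^1$.
Hence $\|\nu_\pm-\nu_\pm*K_{2p}\|_1\le4C_0/C_1$. Since $\nu_+$ is the
translate of $\nu_-$ by $M+1$, we also have
$\|(\nu_+-\nu_-)*K_N\|_1\le C_0(M+1)/N$. Choosing first $C_1$ and then $p_0$
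large proves the first assertion.

The Fourier series $\widehat\psi$ is bounded by $\|\psi\|_1\le3$ and supported
on
\[
 \frac1{2p^{3/2}}\le|\theta|\le\frac1{2p}.
\]
For such $\theta$, the points $\theta u$ with $u\in D_p$ are
$|\theta|$-separated modulo one. By~\eqref{eq:sieve}, the matrix
$E_\theta=(e(-\theta uv))_{u,v\in D_p}$ satisfies
$\|E_\theta\|^2\le3p^{3/2}\le p^{8/5}$ for large $p$. The matrix
in~\eqref{eq:band} is
$\int\widehat\psi(\theta)e(\theta b)E_\theta^{\otimes m}\,d\theta$.
The support has length at most $1/p$, so its norm is at most
$(3/p)\,p^{4m/5}$.
\end{proof}

Both lower bounds use the set of thresholds
\begin{equation}\label{eq:J}
 J=\{-M,\ldots,mp^2+M\}.
\end{equation}
It contains $\ip uv+\xi$ whenever $u,v\in D_p^m$ and $|\xi|\le M$.

\section{Upper bound for linear programming}\label{sec:upper}

Throughout this section $L\ge\log d$. We first reduce
Theorem~\ref{thm:upper} to a min--max problem, then describe the protocol,
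and finally prove its correctness and bound its cost.

\subsection{Reduction to a min--max problem}

Let $Q=[-U,U]^d$, where $U=2^{O(dL)}$ is a positive integer. Let $\mathcal F$
be a public family of $2^{O(dL)}$ affine functions whose coefficients are
integers of $O(dL)$ bits. Server $j$ holds a nonempty subfamily, and $f_j$
denotes its pointwise maximum. For a nonempty set $S$ of servers, define
\[
 f_S=\max_{j\in S}f_j,\qquad v_S=\min_{x\in Q}f_S(x),\qquad
 K_S(v)=\{x\in Q:f_S(x)\le v\}.
\]
Write $v^*$ for $v_S$ when $S$ contains all the servers. Thus $v_S\le v^*$.

\begin{proposition}[Min--max protocol]\label{prop:minmax}
Given $\eta=2^{-O(dL)}$, a public-coin protocol of cost
$O(sd^{5/2}L)+(dL)^{O(1)}$ outputs a number in $[v^*-\eta,v^*]$ with
probability at least $0.9$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Cramer's rule and the existence of basic solutions~\cite[Chapter~10]{schrijver}
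give an integer $U=2^{O(dL)}$ with three properties.
\begin{enumerate}
\item A feasible system has a solution in $Q$.
\item If the system is infeasible, every point violates some inequality by at
least $1/U$.
\item A finite optimum is attained in $Q$ and is a fraction with denominator
at most $U$. It has an optimal dual solution of $\ell^1$ norm at most $U$.
\end{enumerate}
Let $g_j(x)$ be the maximum of zero and the quantities $\ip ax-b$ over the
inequalities of server $j$. Set $\eta=1/(4U^2)$.

With $f_j=g_j$, the value $v^*$ is zero for a feasible system and at least
$1/U$ otherwise. One run of Proposition~\ref{prop:minmax} therefore decides
feasibility. A feasible program is unbounded exactly when the inequalities
$\ip ax\le0$, together with $\ip cx\le-1$, are feasible. A second run decides
this.

If the optimum is finite, take $f_j(x)=\ip cx+Ug_j(x)$. The dual solution
shows that $\max_jf_j$ is everywhere at least the optimum, and equality holds
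at an optimal point in $Q$. Distinct fractions with denominators at most $U$
differ by at least $1/U^2$. Hence a third run determines the optimum exactly.
The total error probability is at most $0.3$.
\end{proof}

\subsection{Level sets and their enclosures}

Dilation about a minimizer of $f_S$, together with convexity, gives
\begin{equation}\label{eq:dilate}
 \vol K_S(v')\le\left(\frac{v'-v_S}{v-v_S}\right)^{d}\vol K_S(v)
 \qquad(v_S<v\le v').
\end{equation}
In particular, $K_S(v)$ has positive volume whenever $v>v_S$.

\begin{lemma}[Enclosure]\label{lem:enclose}
There is a number $\kappa=d^{O(d)}$ for which the following holds. By
exchanging $(dL)^{O(1)}$ bits with each server in $S$, the coordinator can
compute $v_S$. Given a rational $v>v_S$ of length $(dL)^{O(1)}$, it can also
find, at the same cost, a simplex $\Sigma$ and a polytope $P$ with
\[
 \Sigma\subseteq K_S(v)\subseteq P,\qquad \vol P\le\kappa\vol\Sigma.
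\]
The polytope $P$ is defined by at most $2d$ inequalities. Each is a facet of
$Q$ or has the form $\phi(x)\le v$ with $\phi\in\mathcal F$.
\end{lemma}

\begin{proof}
The coordinator answers a separation query by sending it to the servers in
$S$, each of which returns a violated inequality if it has one. Optimization
from separation, applied to a bounded part of the epigraph of $f_S$ over $Q$,
gives $v_S$.

Let $K=K_S(v)$ and find a vertex $z_0$. For $j=1,\ldots,d$, choose a nonzero
rational linear form $\ell_j$ that is constant on $z_0,\ldots,z_{j-1}$.
Maximize and minimize it over $K$. Let $z_j$ be the resulting vertex with the
larger value of $t_j=|\ell_j(z_j-z_0)|$. This value is positive because $K$ has
interior. Vertices of $K$ have polynomial encoding length, so the forms can be
chosen with polynomial length too.

Let $\Sigma$ be the convex hull of $z_0,\ldots,z_d$. The matrix with entries
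$\ell_j(z_i-z_0)$ is triangular, with diagonal entries $\pm t_j$. Thus the
parallelepiped
\[
 \{x:|\ell_j(x-z_0)|\le t_j\text{ for all }j\}
\]
has volume $2^dd!\vol\Sigma$. The $2d$ optimizations supply at most $2d^2$
defining inequalities of $K$ whose intersection lies in this parallelepiped.
Apply the quantitative Helly theorem to this explicit list to obtain $P$,
with $\kappa=(Cd)^{2d}2^dd!$.
\end{proof}

\subsection{The protocol}

Choose a power of two $\gamma_0=2^{O(dL)}$ such that $|\phi|\le\gamma_0/4$ on
$Q$ for every $\phi\in\mathcal F$. Put
\[
 h=\lceil\sqrt d\,\rceil,\qquad \gamma_i=\gamma_02^{-i\lambda},\qquad \beta=d\lambda,
\]
where the positive integer $\lambda=O(\sqrt d\,L)$ is large enough that
\begin{equation}\label{eq:params}
 \gamma_h\le\eta,\qquad 3^d\kappa^2\le2^\beta.
\end{equation}

The coordinator keeps an \emph{active set} $S$ and an index
$i\in\{0,\ldots,h\}$. Initially $i=0$, and $S$ is a random sample of servers
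whose size is fixed in Section~\ref{sec:cost}. The protocol runs $8h+6$
sessions and then outputs $v_S$.

At the start of a session, let $S_0$ be the active set and put
$w=v_{S_0}+\gamma_i$. The coordinator uses Lemma~\ref{lem:enclose} to find an
enclosure $P$ of $K_{S_0}(w)$, and broadcasts it. It then repeats the
following round $h$ times, unless the session \emph{collapses} first.

\begin{enumerate}
\item If $v_S>v_{S_0}+\gamma_i/2$, the session collapses.
\item Choose an integer multiple $v$ of $\gamma_{h+2}/2$ with
\begin{equation}\label{eq:probe}
 \gamma_{i+2}/2\le v-v_S\le\gamma_{i+2}.
\end{equation}
Use Lemma~\ref{lem:enclose} to find a simplex $\Sigma\subseteq K_S(v)$ with
$\vol K_S(v)\le\kappa\vol\Sigma$. If $\vol\Sigma<2^{-5\beta}\vol P$, the
session collapses.
\item Use the public coins to generate a fresh sequence of independent uniform
points of $P$. Broadcast $v$ and the position of the first point $x$ that lies
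in $\Sigma$. Each server $j$ reports whether $f_j(x)>v$. Add to $S$ all servers
for which this holds.
\end{enumerate}

Step 1 and~\eqref{eq:probe} ensure that $v\le w$. Hence
$\Sigma\subseteq K_{S_0}(w)\subseteq P$, as step 3 requires.

A session that performs all $h$ rounds is \emph{complete}. After a complete
session, replace $i$ by $\min\{i+1,h\}$. After a collapse, replace it by
$\max\{i-1,0\}$.

\subsection{Counting sessions}

\begin{lemma}[Correctness]\label{lem:correct}
For any nonempty initial active set and any choice of the points
$x\in\Sigma$, the final active set satisfies $v^*-v_S\le\eta$.
\end{lemma}

\begin{proof}
At any moment, let $\ell$ be the largest index in $\{0,\ldots,h\}$ such that
\[
 v^*-v_S\le\gamma_\ell/2.
\]
It exists by the choice of $\gamma_0$, and it never decreases. If it reaches
$h$, we are done by~\eqref{eq:params}. Suppose that $\ell<h$ throughout the
run. We count four kinds of sessions, where $i$ is the index used during the
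session:
\begin{center}
\begin{tabular}{@{}ll@{}}
$N_1$: complete, with $i\ge\ell$ at the end; &
$N_2$: complete, with $i<\ell$ at the end;\\
$N_3$: collapsed, with $i\le\ell$ at the start; &
$N_4$: collapsed, with $i>\ell$ at the start.
\end{tabular}
\end{center}

\emph{First kind.}
By Helly's theorem, for each $v<v^*$ some $d+1$ or fewer of the sets
$K_{\{j\}}(v)$ have empty intersection. There are finitely many sets of
servers, so some set $B$ of at most $d+1$ servers has $v_B=v^*$.

At the end of a session of the first kind,
\[
 v^*-v_S>\gamma_{\ell+1}/2\ge\gamma_{i+1}/2\ge\gamma_{i+2}.
\]
The same inequality held earlier in the session, so every round had $v<v^*$
by~\eqref{eq:probe}. Since $f_B(x)\ge v^*$, some $j\in B$ reported
$f_j(x)>v$. That server was not yet active, because $x\in K_S(v)$. Each of the
$h$ rounds therefore activated a new member of $B$, and
\[
 N_1\le(d+1)/h\le h+1.
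\]

\emph{Fourth kind.}
Consider $\max\{i-\ell,0\}$ between sessions. It starts at zero. A session of
the first kind raises it by at most one. After a session of the second or
third kind it is zero. A session of the fourth kind lowers it by at least one.
Hence $N_4\le N_1\le h+1$.

\emph{Third kind.}
Define
\[
 \Theta=\log\vol K_S(v^*+\gamma_i).
\]
Enlarging $S$ or increasing $i$ cannot increase $\Theta$. By~\eqref{eq:dilate}
and $v_S\le v^*$, decreasing $i$ by one increases $\Theta$ by at most $\beta$.
Since $K_S(v^*+\gamma_0)=Q$, it follows that $\Theta$ always lies between
$\log\vol Q-h\beta$ and $\log\vol Q$.

Take a session of the third kind, and let $\Theta_0$ be the value at its
start. We have $w\le v^*+\gamma_i$, so
\[
 \vol P\le\kappa\vol K_{S_0}(w)\le\kappa2^{\Theta_0}.
\]
Also $v_S\le v^*\le v_{S_0}+\gamma_i/2$ throughout the session. The collapse
must therefore occur in step 2. At that moment
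\[
 \frac{v^*+\gamma_i-v_S}{v-v_S}\le\frac{3\gamma_i/2}{\gamma_{i+2}/2}=3\cdot2^{2\lambda}.
\]
Using~\eqref{eq:dilate} and then~\eqref{eq:params}, we obtain
\[
 \vol K_S(v^*+\gamma_i)\le3^d2^{2\beta}\kappa\vol\Sigma
 <3^d\kappa^22^{-3\beta}2^{\Theta_0}\le2^{\Theta_0-2\beta}.
\]
After $i$ is updated, $\Theta$ has still fallen by at least $\beta$. Complete
sessions do not raise $\Theta$, and each session of the fourth kind raises it
by at most $\beta$. Thus $N_3\le h+N_4\le2h+1$.

\emph{Second kind.}
Each such session increases $i$ by one. Only collapses decrease $i$, and
$0\le i\le h$. Hence $N_2\le h+N_3+N_4\le4h+2$.

The four bounds sum to $8h+5$, but the protocol runs $8h+6$ sessions. This
contradiction proves the lemma.
\end{proof}

\subsection{Sampling and communication cost}\label{sec:cost}

\begin{proof}[Proof of Proposition~\ref{prop:minmax}]
There are at most $T=h(8h+6)=O(d)$ rounds. Over the whole run, the calls to
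Lemma~\ref{lem:enclose} cost at most $\Gamma=(dL)^{O(1)}$ bits per active
server. Put $\epsilon=1/(T\Gamma)$.

The set $\{j:f_j(x)>v\}$ depends only on the face containing $(x,v)$ in the
arrangement of the hyperplanes $\phi(x)=v$, for $\phi\in\mathcal F$. This
arrangement has at most $(2|\mathcal F|+1)^{d+1}=2^{O(d^2L)}$ faces. Form the
initial active set from $r$ independent uniform samples of servers. A fixed
set of more than $\epsilon s$ servers is missed with probability at most
$\exp(-\epsilon r)$. For a suitable $r=O(d^2L/\epsilon)$, with probability at
least $0.99$ the sample meets every set of this form that has more than
$\epsilon s$ members.

In step 3, no sampled server has $f_j(x)>v$. On the event just described,
each round therefore activates at most $\epsilon s$ servers. We abort if a
round would activate more. The calls to Lemma~\ref{lem:enclose} then cost at
most
\[
 \Gamma(r+T\epsilon s)=(dL)^{O(1)}+s.
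\]

It remains to count the broadcasts. The number $w$ has $O(d^2L)$ bits, since
$v_{S_0}$ is the value of a linear program in $d+1$ variables with $O(dL)$-bit
coefficients. Given $w$, each of the at most $2d$ inequalities of $P$ takes
$O(dL)$ bits. An enclosure thus costs $O(d^2L)$ bits per server.

In step 3, the level $v$ takes $O(h\lambda)=O(dL)$ bits. Each random point
lies in $\Sigma$ with probability at least $2^{-5\beta}$. We abort if none of
the first $100T\,2^{5\beta}$ points does. By Markov's inequality and a union
bound, this happens in some round with probability at most $0.01$. Otherwise
the position takes $O(\beta)=O(d^{3/2}L)$ bits.

A session consequently costs $O(d^2L+hd^{3/2}L)=O(d^2L)$ bits per server, and
there are $O(\sqrt d)$ sessions. If the protocol does not abort, its output is
correct by Lemma~\ref{lem:correct}.
\end{proof}

\section{Lower bound for linear programming}\label{sec:lower}

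Let $\delta\in(0,1)$ be a small absolute constant, to be fixed later, and put
\[
 m=\lfloor d/2\rfloor,\qquad q=\lfloor\delta m\rfloor,\qquad
 p=\lfloor2^{L/4}\rfloor,\qquad B=2^L.
\]
The assumption $L\ge4\log d$ gives $p\ge d$. Take $M,\nu_\pm,\psi$ from
Lemma~\ref{lem:band} and $J$ from~\eqref{eq:J}. For large $d$, we have $q\ge1$,
$\log p\ge L/5$, and $|J|\le p^3<2^L$.

\subsection{Hard inputs}

The variables are $x\in\R^m$ and $r_1,\ldots,r_q$. The first server holds
digit vectors $X_1,\ldots,X_q\in D_p^m$ and the equations
\begin{equation}\label{eq:point}
 r_1=1,\qquad Br_{j+1}=r_j\quad(1\le j<q),\qquad x=\sum_{j=1}^qr_jX_j.
\end{equation}
These amount to at most $2d$ inequalities, and they determine $x$ and $r$.

Each other server has its own vectors $A_1,\ldots,A_q\in D_p^m$ and thresholds
$b_1,\ldots,b_q\in J$. It holds the inequalities
\begin{equation}\label{eq:tests}
 \ip{A_j}x\le\sum_{i<j}c_{ji}r_i+b_jr_j\quad(1\le j\le q),
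 \qquad\text{where }c_{ji}=\ip{A_j}{X_i}.
\end{equation}
All coefficients have absolute value at most $2^L$. Write
$\xi_j=b_j-\ip{A_j}{X_j}$. At the solution of~\eqref{eq:point}, inequality $j$
becomes
\[
 \sum_{i>j}B^{j-i}\ip{A_j}{X_i}\le\xi_j.
\]
The left side lies between $0$ and $mp^2/(B-1)\le1$. So the inequality holds
when $\xi_j\ge1$ and fails when $\xi_j\le-1$.

In the \emph{feasible distribution}, all vectors $X_j$ and $A_j$ are uniform,
all $\xi_j$ have law $\nu_+$, and these variables are independent, also across
servers.

\subsection{Isolating one server}

Consider a two-party game. Alice holds $X=(X_j)_j$, and Bob holds one
system~\eqref{eq:tests}, described by $A=(A_j)_j$, $c=(c_{ji})_{i<j}$, and
$b=(b_j)_j$. Let $\PP$ be the law of their inputs under the feasible
distribution. Let $\PP_j^-$ be the same law except that $\xi_j$ has law
$\nu_-$. We use the same symbols for the joint laws of the inputs and the
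transcript.

\begin{proposition}[One server]\label{prop:one}
For a sufficiently small $\delta$ and large $d$, every private-coin protocol
that exchanges at most $t\le\delta qmL$ bits, after which Alice accepts or
rejects, satisfies
\[
 \PP(\mathrm{accept})-\frac1q\sum_{j=1}^q\PP_j^-(\mathrm{accept})\le\frac1{25}.
\]
\end{proposition}

By averaging, the same inequality holds for public-coin protocols.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take a protocol of cost $T$ that accepts feasible systems and rejects
infeasible ones, with error at most $1/3$. Under the feasible distribution,
some server other than the first exchanges at most $T/(s-1)$ bits in
expectation. Let Bob play that server. Alice plays the coordinator and all
other servers, whose inputs she samples privately given $X$. She stops and
rejects if the conversation with Bob would exceed $t=100T/(s-1)$ bits.

By Markov's inequality, $\PP(\mathrm{accept})\ge2/3-1/100$. Under $\PP_j^-$ the
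system is infeasible, so $\PP_j^-(\mathrm{accept})\le1/3$.
Proposition~\ref{prop:one} now forces $t>\delta qmL$. Hence $T=\Omega(sd^2L)$.
\end{proof}

The rest of this section proves Proposition~\ref{prop:one}.

\subsection{Information about one digit}

Let $\Pi$ be the transcript with Alice's decision appended, and put
\[
 Z=(c,b,\Pi),\qquad V_j=(X_{<j},A_{>j},Z).
\]
The pair $(c,b)$ consists of at most $q^2$ elements of $J$. Under $\PP$,
therefore,
\[
 H(Z)\le t+2+q^2L.
\]
Independence of the vectors and the chain rule give
\begin{equation}\label{eq:chain}
\begin{aligned}
 \sum_jI(X_j;V_j)&\le\sum_jI(X_j;Z\mid X_{<j},A)=I(X;Z\mid A)\le H(Z),\\
 \sum_jI(A_j;V_j)&\le\sum_jI(A_j;Z\mid A_{>j},X)=I(A;Z\mid X)\le H(Z).
\end{aligned}
\end{equation}

The threshold $b_j$ creates dependence between $A_j$ and $X_j$. To remove it,
define a reference law $\QQ_j$. Sample as in $\PP$, but choose $b_j$ uniformly
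from $J$, independently of $X$, $A$, and the other thresholds. Then run the
protocol. The two laws of interest have densities
\begin{equation}\label{eq:density}
 \frac{d\PP}{d\QQ_j}=|J|\,\nu_+(\xi_j),\qquad
 \frac{d\PP_j^-}{d\QQ_j}=|J|\,\nu_-(\xi_j).
\end{equation}

\begin{lemma}[Conditional independence]\label{lem:indep}
Under $\QQ_j$, the vectors $A_j$ and $X_j$ are independent given $V_j$.
\end{lemma}

\begin{proof}
Up to a constant, the probability of a value of $(X,A,c,b,\Pi)$ is
\[
 \prod_{i<k}\mathbf1\bigl[c_{ki}=\ip{A_k}{X_i}\bigr]\cdot
 \prod_{k\ne j}\nu_+\bigl(b_k-\ip{A_k}{X_k}\bigr)\cdot
 F(X,\Pi)\,F'(A,c,b,\Pi).
\]
The last two factors come from the rectangle property of private-coin
protocols. Once $V_j$ is fixed, the remaining variables are $A_{\le j}$ and
$X_{\ge j}$. A factor involving both $A_k$ and $X_i$ has $i\le k$. Both vectors
can be unfixed only if $k\le j\le i$, which forces $i=k=j$. No such factor is
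present. The probability thus splits into a function of $A_{\le j}$ and a
function of $X_{\ge j}$.
\end{proof}

Define random variables
\[
 \alpha_j=p^m\,\QQ_j(A_j\mid V_j),\qquad \alpha_j'=p^m\,\QQ_j(X_j\mid V_j),
\]
and let $G_j$ be the event that both are at most $p^{m/10}$.

\begin{lemma}[Bounded densities]\label{lem:good}
For a sufficiently small $\delta$ and large $d$,
\[
 \frac1q\sum_j\PP(G_j^c)\le\frac1{50}.
\]
\end{lemma}

\begin{proof}
Relative entropy is nonnegative, and $A_j$ is uniform. Hence
\[
 \E_\PP\log\alpha_j\le\E_\PP\log\bigl(p^m\,\PP(A_j\mid V_j)\bigr)=I(A_j;V_j).
\]
For $y\ge0$, summing over the $p^m$ values of $A_j$ shows that
$\QQ_j(\alpha_j\le2^{-y})\le2^{-y}$. By~\eqref{eq:density},
$\PP(\alpha_j\le2^{-y})\le|J|2^{-y}$. Integration over $y$ bounds the mean of
the negative part of $\log\alpha_j$ by $\log|J|+2\le L+2$. Therefore
\[
 \E_\PP\max\{\log\alpha_j,0\}\le I(A_j;V_j)+L+2.
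\]
The same argument applies to $\alpha_j'$. Markov's inequality
and~\eqref{eq:chain} give
\[
 \frac1q\sum_j\PP(G_j^c)\le\frac{2H(Z)/q+2L+4}{(m/10)\log p}.
\]
Since $H(Z)\le\delta qmL+2+q^2L$ and $1\le q\le\delta m$, the numerator is
$O(\delta mL)$. The denominator is at least $mL/50$. Fix $\delta$ small enough
that the ratio is at most $1/50$.
\end{proof}

\subsection{Comparing the two thresholds}

\begin{proof}[Proof of Proposition~\ref{prop:one}]
Let $Y_j$ be the indicator that Alice accepts and $G_j$ holds. Write
$\nu_+-\nu_-=\psi+\chi$, where $\|\chi\|_1\le1/100$. By~\eqref{eq:density},
\begin{equation}\label{eq:split}
 \E_\PP Y_j-\E_{\PP_j^-}Y_j
 =|J|\,\E_{\QQ_j}\bigl[Y_j\psi(\xi_j)\bigr]
 +|J|\,\E_{\QQ_j}\bigl[Y_j\chi(\xi_j)\bigr].
\end{equation}
Under $\QQ_j$, the threshold $b_j$ is uniform and independent of
$\ip{A_j}{X_j}$. So the last term is at most $\|\chi\|_1\le1/100$.

For the other term, condition on $V_j$. This fixes $b_j$ and Alice's decision.
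By Lemma~\ref{lem:indep}, the vectors $A_j,X_j$ have a product law. The event
$G_j$ deletes from each factor the atoms of probability greater than
$p^{-9m/10}$. Each remaining vector of probabilities has squared Euclidean norm
at most $p^{-9m/10}$. Thus~\eqref{eq:band} gives
\[
 \bigl|\E_{\QQ_j}[Y_j\psi(\xi_j)\mid V_j]\bigr|\le p^{4m/5}p^{-9m/10}=p^{-m/10}.
\]
Since $|J|\le p^3$, the first term on the right of~\eqref{eq:split} is at most
$1/100$ for large $d$. We conclude that
\[
 \PP(\mathrm{accept})-\PP_j^-(\mathrm{accept})\le\PP(G_j^c)+\frac1{50}.
\]
Average over $j$ and apply Lemma~\ref{lem:good}.
\end{proof}

\section{The sign of the determinant}\label{sec:sign}

We first bound the quantum complexity of comparing an inner product with a
threshold. We then compute that comparison by a small linear system.

\subsection{Inner-product thresholds}

\begin{lemma}\label{lem:ip}
Let $m$ be sufficiently large and $p\ge\max\{p_0,2^m\}$. Suppose Alice holds
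$u\in D_p^m$, and Bob holds $v\in D_p^m$ and $b\in J$, with $b\ne\ip uv$.
Deciding whether $b>\ip uv$ requires $\Omega(m\log p)$ qubits, even with prior
entanglement.
\end{lemma}

\begin{proof}
Let $\alpha(u,v,b)\in[0,1]$ be the acceptance probability of a $t$-qubit
protocol. On inputs outside the promise, run the protocol within the same
communication budget and accept or reject arbitrarily. For uniform $u,v$,
correctness gives
\[
 \sum_{b\in J}\E_{u,v}\,\alpha(u,v,b)\,(\nu_+-\nu_-)(b-\ip uv)\ge\frac13.
\]
Replacing $\nu_+-\nu_-$ by $\psi$ changes the left side by at most $1/100$.
For each fixed $b$, apply~\eqref{eq:pairing} and~\eqref{eq:band}. This yields
\[
 \frac13-\frac1{100}\le|J|\,2^tp^{-m/5}.
\]
Since $|J|\le p^3$, we get $t\ge(m/5-3)\log p-2$.
\end{proof}

\subsection{Encoding the comparison}

\begin{proof}[Proof of Theorem~\ref{thm:sign}]
Put $R=2^k$ and $p=R^m$. The players expand their inputs from
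Lemma~\ref{lem:ip} in base $R$:
\[
 u_i=\sum_{j<m}X_{ij}R^j,\qquad v_i=\sum_{j<m}Y_{ij}R^j,\qquad
 b=\sum_{j<3m}b_jR^j.
\]
Here $0\le X_{ij},Y_{ij}<R$. The digits $b_j$ have the sign of $b$ and absolute
value below $R$. There are enough of them because $|b|<p^3$. Consider the
following equations, in which $i$ and $j$ run from $0$ to $m-1$ unless stated
otherwise:
\begin{equation}\label{eq:program}
\begin{aligned}
 \rho_0&=1,& \rho_j&=R\rho_{j-1}\quad(1\le j<3m),\\
 \sigma_i&=\textstyle\sum_{j<m}Y_{ij}\rho_j,& y_j&=\textstyle\sum_{i<m}X_{ij}\sigma_i,\\
 z_{m-1}&=y_{m-1},& z_j&=Rz_{j+1}+y_j\quad(j=m-2,\ldots,0),\\
 \omega&=\textstyle\sum_{j<3m}b_j\rho_j-z_0.&&
\end{aligned}
\end{equation}
Their unique solution has $\rho_j=R^j$, $\sigma=v$, and
$z_0=\sum_jR^jy_j=\ip uv$. Hence $\omega=b-\ip uv$.

There are $N=6m+1$ unknowns, each defined from earlier ones. In that order,
the system reads $(I-G)w=e_1$, where $G$ is strictly lower triangular and
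$w_N=\omega$. A Schur complement gives
\[
 \det E=e_N^T(I-G)^{-1}e_1=b-\ip uv,\qquad
 E=\begin{pmatrix}I-G&e_1\\-e_N^T&0\end{pmatrix}.
\]
To remove negative entries, we use a block identity as in~\cite[Section~2.1]{wang}.
Write $E=E^+-E^-$ for the positive and negative parts. Then
\[
 \det\begin{pmatrix}E^+&E^-\\I&I\end{pmatrix}=\det E.
\]
This matrix has order $12m+4$. Every private entry lies in
$\{0,\ldots,R-1\}$ and is known to a fixed player, who supplies it while the
other supplies zero. Every public entry is $0$, $1$, or $R$. Alice supplies
the ones, and the players split $R$ as $(R-1)+1$. The matrix is thus a sum of
two locally constructed $k$-bit matrices, including when $k=1$. It is
nonsingular on promised inputs.

Take $m=\lfloor(n-4)/12\rfloor$ and pad with an identity block.
Lemma~\ref{lem:ip} gives a lower bound
$\Omega(m\log p)=\Omega(m^2k)=\Omega(n^2k)$.

For linear programming, take $k=L$ and $m=\lfloor(d-1)/6\rfloor$. Each equation
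of~\eqref{eq:program} is known to one player and has coefficients of absolute
value at most $2^L$. Together with $\omega\ge0$, the equations are feasible
exactly when $b\ge\ip uv$. Lemma~\ref{lem:ip} gives $\Omega(d^2L)$.

In both problems, sending one player's input gives a matching deterministic
upper bound.
\end{proof}

\end{document}
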